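\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Sres}{\operatorname{Sres}}
\newcommand{\SylM}{\operatorname{SylM}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oB}{\overline{B}}
\newcommand{\om}{\overline{m}}
\newcommand{\on}{\overline{n}}
\newcommand{\sh}[2]{\langle #1\rangle_{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Subresultants in multiple roots by Laplace expansion]{Univariate Subresultants in Multiple Roots by One Laplace Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Andrea, Krick, Szanto and Valdettaro expressed the subresultants of two univariate polynomials with arbitrary multiplicities as a sum over their roots, involving confluent Schur polynomials. We show that this sum is, term by term, the Laplace expansion of a single determinant. This gives a short proof of their theorem, for all orders at once and over any field. It uses neither Sylvester's formula for simple roots, nor symmetric interpolation, nor the Exchange Lemma.
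\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$ and two multisets $A,B\subset\K$ of lengths $m$ and $n$. Write $\cR(X,Y):=\prod_{u\in X,\,v\in Y}(u-v)$, and consider the monic polynomials $f=\cR(x,A)$ and $g=\cR(x,B)$. Empty products and empty determinants equal $1$. Throughout, $d$ is an integer with
\[0\le d\le\min\{m,n\}\quad\text{and}\quad 2d<m+n.\]
The \emph{subresultant} $\Sres_d(f,g)(x)$ is the determinant of order $m+n-2d$ whose rows correspond to
\[x^{n-d-1}f,\dots,xf,f,\ x^{m-d-1}g,\dots,xg,g.\]
The row of a polynomial $p$ consists of the coefficients of $x^{m+n-d-1},\dots,x^{d+1}$ in $p$, followed by $p$ itself. When the roots are simple, Sylvester \cite{Syl} proved that
\begin{equation}\label{single}
\Sres_d(f,g)(x)=(-1)^{d(m-d)}\sum_{A'\subset A,\ |A'|=d}\frac{\cR(A\setminus A',B)\,\cR(x,A')}{\cR(A',A\setminus A')}.
\end{equation}

Identity \eqref{single} has been reproved many times, see for instance \cite{LP,AJ,DHKS,KSV}. Its right-hand side can have vanishing denominators when $f$ has a multiple root. After the special cases settled in \cite{DKS,BDKSV}, an extension to all multiplicities and all $d$ was found by D'Andrea, Krick, Szanto and Valdettaro \cite[Thm.~1.5]{DKSV}. We know of no proof of that extension other than theirs, and the purpose of this note is to give a simpler one.

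We need some notation to state the result. Unions and differences of multisets add and subtract multiplicities. Choose $\oA\subset A$ and $\oB\subset B$, each without repeated elements. They may be empty, and they may meet each other. Set
\begin{gather*}
\om:=|\oA|,\qquad \on:=|\oB|,\qquad m':=m-\om,\qquad n':=n-\on,\\
r:=\max\{0,\,m'+n'-d\},\qquad s:=m+n-2d-1\ge 0,
\end{gather*}
and for $A'\subset\oA$, $B'\subset\oB$,
\[
W(A',B'):=\frac{\cR(A\setminus\oA,\oB\setminus B')\,\cR(\oA\setminus A',B\setminus B')\,\cR(x,A')\,\cR(x,B')}{\cR(A',\oA\setminus A')\,\cR(B',\oB\setminus B')}.
\]
For $d\ge m'+n'$ the formula of \cite{DKSV} reads
\begin{equation}\label{large}
\Sres_d(f,g)(x)=(-1)^{(d-m')(m-d)}\sum_{|A'|=d-m'}\ \sum_{|B'|=m'}W(A',B').
\end{equation}

For smaller $d$, Schur polynomials appear. Given a multiset $X$ of length $\ell\le k$, let $V_k(X)$ be its $k\times\ell$ confluent Vandermonde matrix: an element $t$ of multiplicity $\mu$ contributes as columns the derivatives of orders $0,\dots,\mu-1$ of $(y^{k-1},\dots,y,1)^{T}$ at $y=t$. For $I\subset\{1,\dots,k\}$ with $|I|=k-\ell$, delete the rows indexed by $I$ to get $V_k^{(I)}(X)$, and set
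\begin{equation}\label{schur}
S_k^{(I)}(X):=\det V_k^{(I)}(X)\,/\,\det V_\ell(X).
\end{equation}
This quotient is the value at $X$ of a symmetric polynomial with integer coefficients that depends only on $k$ and $I$ (Lemma~\ref{poly}). That value serves as the definition when the denominator vanishes, as it may in small characteristic. We put $S_k^{(\emptyset)}(X):=1$ for every $k$ and $X$.

Finally, if an ordered set is partitioned into $X_1,X_2,X_3$, each with the induced order, then $\sg(X_1,X_2,X_3)$ is the sign of the permutation that lists $X_1$, then $X_2$, then $X_3$.

\begin{definition}[{\cite[Def.~1.4]{DKSV}}]\label{def}
The \emph{Sylvester sum of the multisets} $A$ and $B$ is
\begin{align*}
\SylM_d(A,B)(x):={}&(-1)^{m'(m-d)}\sum\sg(R_1,R_2,R_3)\,(-1)^{\sigma}\,W(A',B')\,S,\\
S:={}&S_{d+1}^{(\widetilde R_1)}(A'\cup B'\cup\{x\})\cdot S_{m+n-d}^{(R_2)}((\oA\setminus A')\cup B)\\
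&\cdot S_{m+n-d}^{(R_3)}(A\cup(\oB\setminus B')).
\end{align*}
Here $r_i:=|R_i|$, and the sum runs over
\begin{itemize}
\item the partitions $R_1\sqcup R_2\sqcup R_3=\{1,\dots,r\}$ with $R_1\subset\{s+1,\dots,r\}$,
\item the subsets $A'\subset\oA$ with $|A'|=r_2+d-m'$,
\item the subsets $B'\subset\oB$ with $|B'|=r_3+\min\{m',d-n'\}=m'-r_1-r_2$.
\end{itemize}
Moreover $\widetilde R_1:=\{i-s:\ i\in R_1\}$ and
\[
\sigma:=r_1(n-d+r_2+r_3)+r_2(\om-1)+r_3(m'+n'-d-1)+r_2r_3 .
\]
\end{definition}

The definition in \cite{DKSV} also lists bounds on the $r_i$. Those on $r_2$ and $r_3$ hold whenever $A'$ and $B'$ exist. The one on $r_1$ restates $R_1\subset\{s+1,\dots,r\}$; there as here, $R_1=\emptyset$ when this interval is empty. We have therefore omitted them.

\begin{theorem}[{\cite[Thm.~1.5]{DKSV}}]\label{main}
For all $A$, $B$, $\oA$, $\oB$ and $d$ as above,
\[\Sres_d(f,g)(x)=(-1)^{d(m-d)}\,\SylM_d(A,B)(x).\]
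\end{theorem}

Identity \eqref{large} is the case $r=0$. The next example has $r>0$, and each $R_i$ is nonempty in some term.

\begin{example}
Let $f=(x-a)^3$, $g=(x-b)^3$, $\oA=\{a\}$, $\oB=\{b\}$ and $d=2$, so that $r=2$ and $s=1$. The sum has four terms:
\[
\begin{array}{ccc|cc|r}
R_1&R_2&R_3&A'&B'&\text{term}\\ \hline
\emptyset&\{1\}&\{2\}&\{a\}&\{b\}&3a(x-a)(x-b)\\
\emptyset&\{2\}&\{1\}&\{a\}&\{b\}&-3b(x-a)(x-b)\\
\{2\}&\{1\}&\emptyset&\{a\}&\emptyset&-(a-b)^2(x-a)\\
\{2\}&\emptyset&\{1\}&\emptyset&\{b\}&(a-b)^2(x-b)
\end{array}
\]
They add up to $3(a-b)(x-a)(x-b)+(a-b)^3=g-f=\Sres_2(f,g)(x)$.
\end{example}

The idea of the proof is as follows. Up to sign, the subresultant is the determinant of a list of multiples of $f(y)$, $g(y)$ and $y-x$. We record each of these polynomials by its $r$ top coefficients and its values on $\oA\cup\oB$, and expand along the three groups of rows. The sets $R_i$ say which coefficients go to each group, and $A',B'$ say which values. The three minors give the three Schur polynomials. The method is a variant of the matrix multiplication technique of D'Andrea, Hong, Krick and Szanto \cite{DHKS}.

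\medskip
Section~\ref{s2} contains two determinant identities, and Section~\ref{s3} deduces Theorem~\ref{main} from them. In Section~\ref{s4} we relate the argument to earlier ones. The Appendix proves the classical fact about \eqref{schur} quoted above.

\section{Two determinant identities}\label{s2}

In this section, polynomials are in a new variable $y$ over a field that contains $\K$ and $x$. The union of two lists is their concatenation. For a list $Y=(t_1,\dots,t_\ell)$ of distinct points we write $\cV(Y):=\det V_\ell(Y)=\prod_{i<j}(t_i-t_j)$, so that
\begin{equation}\label{vdm}
\cV(Y\cup Z)=\cV(Y)\,\cV(Z)\,\cR(Y,Z).
\end{equation}
For a polynomial $h$, let $\sh{h}{j}$ be the list $(y^{j-1}h,\dots,yh,h)$. For a list $P$ of $k$ polynomials of degree $<k$, let $\det P$ be the determinant of the matrix whose rows are their coefficients in the basis $y^{k-1},\dots,y,1$.

The first identity is \cite[Lem.~1]{DHKS}, with room for additional multiples of $f$.

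\begin{lemma}\label{sres}
Let $N\ge m+n-d$ and $P:=\sh{f(y)}{N-m}\cup\sh{g(y)}{m-d}\cup\sh{y-x}{d}$. Then $\det P=(-1)^d\,\Sres_d(f,g)(x)$.
\end{lemma}

\begin{proof}
The first $N-(m+n-d)$ members of $P$ are monic of degrees $N-1,\dots,m+n-d$, and the others have smaller degree. So we may assume $N=m+n-d$. Add $x^{N-i}$ times column $i$ to the last column, for every $i<N$. The last column now holds the values at $y=x$, and its last $d$ entries are zero. Move it across the $d$ preceding columns. The matrix becomes block triangular, and its diagonal blocks are the matrix defining $\Sres_d(f,g)(x)$ and a unitriangular matrix of order $d$.
\end{proof}

We now mix coefficients and values. Let $P$ be a list of polynomials of degree $<k$, let $I\subset\{1,\dots,k\}$, and let $Y$ be a list of distinct points with $|I|+|Y|=|P|$. We denote by $[P\,|\,I,Y]_k$ the determinant in which the row of $p\in P$ consists of the coefficients of $y^{k-i}$ in $p$, for $i\in I$ in increasing order, followed by the values $p(t)$, $t\in Y$. We also set
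\[\varepsilon(I):=(-1)^{\#\{(i,j)\,:\ i\in I,\ j\notin I,\ 1\le j<i\}},\]
the sign of the permutation that moves $I$ to the front.

\begin{lemma}\label{minor} \
\begin{enumerate}
\item[(a)] If $|P|=k$, then $[P\,|\,I,Y]_k=\det P\cdot\varepsilon(I)\,\cV(Y)\,S_k^{(I)}(Y)$.
\item[(b)] Let $Y\cup Z$ be a list of $k-|I|$ distinct points and $h:=\cR(y,Z)$. Then
\[[\sh{h}{k-|Z|}\,|\,I,Y]_k=\varepsilon(I)\,\cV(Y)\,\cR(Y,Z)\,S_k^{(I)}(Y\cup Z).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix is the coefficient matrix of $P$ times the matrix formed by the unit columns indexed by $I$ followed by $V_k(Y)$. Moving the rows indexed by $I$ to the top shows that the second factor has determinant $\varepsilon(I)\det V_k^{(I)}(Y)$.

(b) The members of $P:=\sh{h}{k-|Z|}\cup\sh{1}{|Z|}$ are monic of degrees $k-1,\dots,0$, so $\det P=1$. Since $h$ vanishes on $Z$, the determinant $[P\,|\,I,Y\cup Z]_k$ is block triangular, and (a) gives
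\[[\sh{h}{k-|Z|}\,|\,I,Y]_k\cdot\cV(Z)=\varepsilon(I)\,\cV(Y\cup Z)\,S_k^{(I)}(Y\cup Z).\]
Now divide by $\cV(Z)$ and use \eqref{vdm}.
\end{proof}

\section{Application to subresultants}\label{s3}

\begin{proof}[Proof of Theorem~\ref{main}]
After multiplication by $\cV(\oA)\cV(\oB)\neq0$, both sides are polynomials with integer coefficients in $x$ and the $m+n$ roots. So we may assume that the roots are distinct indeterminates over $\mathbb Q$.

\smallskip\noindent\emph{The expansion.}
Set $E:=\oA\cup\oB$ and $N:=r+\om+\on=\max\{m+n-d,\,\om+\on\}$, and let $P$ be as in Lemma~\ref{sres}. For $I=\{1,\dots,r\}$ we have $\varepsilon(I)=S_N^{(I)}(E)=1$. Lemmas \ref{sres} and \ref{minor}(a) then give
\begin{equation}\label{key}
(-1)^d\,\Sres_d(f,g)(x)\,\cV(E)=[P\,|\,I,E]_N=\det\
\begin{array}{|c|c|c|l}
\multicolumn{1}{c}{\scriptstyle I}&\multicolumn{1}{c}{\scriptstyle \oA}&\multicolumn{1}{c}{\scriptstyle \oB}&\\ \cline{1-3}
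\ast&0&\ast&\scriptstyle \sh{f}{N-m}\\ \cline{1-3}
\ast&\ast&0&\scriptstyle \sh{g}{m-d}\\ \cline{1-3}
\ast&\ast&\ast&\scriptstyle \sh{y-x}{d}\\ \cline{1-3}
\end{array}.
\end{equation}
Expand along the three blocks of rows. A term is given by partitions $I=R_1\sqcup R_2\sqcup R_3$ and $E=E_1\sqcup E_2\sqcup E_3$. The block of $f$ takes the columns $R_3,E_3$, that of $g$ takes $R_2,E_2$, and that of $y-x$ takes $R_1,E_1$. With $e_i:=|E_i|$, the size conditions are $r_1+e_1=d$ and $r_2+e_2=m-d$. The term is the product of the three minors and of the sign of the arrangement $(R_3,E_3,R_2,E_2,R_1,E_1)$, which is
\begin{equation}\label{lap}
\sg(R_3,R_2,R_1)\,\sg(E_3,E_2,E_1)\,(-1)^{e_3(r_1+r_2)+e_2r_1}.
\end{equation}

One of the minors has a zero column if $E_3$ meets $\oA$, if $E_2$ meets $\oB$, or if $R_1$ contains some $i\le s$, since then $N-i>d$. In the remaining terms $R_1\subset\{s+1,\dots,r\}$ and
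\[E_3=\oB\setminus B',\qquad E_2=\oA\setminus A',\qquad E_1=A'\cup B'\]
for some $A'\subset\oA$ and $B'\subset\oB$. The size conditions become $|A'|=r_2+d-m'$ and $|B'|=m'-r_1-r_2$. This is exactly the index set of Definition~\ref{def}.

\smallskip\noindent\emph{The terms.}
If $r>0$, then $N=m+n-d$ and $y^{N-i}=y^{(d+1)-(i-s)}$. If $r=0$, there are no coefficient columns and all Schur factors are $1$. In both cases Lemma~\ref{minor}(b), with $(Z,k)=(A,N)$, $(B,m+n-d)$ and $(\{x\},d+1)$, evaluates the three minors as
\begin{align*}
&\varepsilon(R_3)\,\cV(E_3)\,\cR(E_3,A)\,S_{m+n-d}^{(R_3)}(E_3\cup A),\\
&\varepsilon(R_2)\,\cV(E_2)\,\cR(E_2,B)\,S_{m+n-d}^{(R_2)}(E_2\cup B),\\
&\varepsilon(\widetilde R_1)\,\cV(E_1)\,\cR(E_1,x)\,S_{d+1}^{(\widetilde R_1)}(E_1\cup\{x\}).
\end{align*}
The product of the three Schur factors is the $S$ of Definition~\ref{def}. By \eqref{vdm},
\[\cV(E)=\sg(E_3,E_2,E_1)\,\cV(E_3)\cV(E_2)\cV(E_1)\,\cR(E_3,\oA\cup B')\,\cR(E_2,A'\cup B').\]
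When we divide the term by $\cV(E)$, the factors $\sg(E_3,E_2,E_1)$ and $\cV(E_i)$ cancel, and the factors $\cR$ combine into
\begin{equation}\label{quot}
\frac{\cR(E_3,A\setminus\oA)\,\cR(E_2,B\setminus B')\,\cR(E_1,x)}{\cR(E_3,B')\,\cR(E_2,A')}
=(-1)^{e_3(m'+|B'|)+e_2|A'|+e_1}\,W(A',B').
\end{equation}
Hence $\Sres_d(f,g)(x)=\sum\pm\,W(A',B')\,S$, summed as in Definition~\ref{def}.

\smallskip\noindent\emph{The signs.}
We have $\varepsilon(\widetilde R_1)=(-1)^{r_1s}\varepsilon(R_1)$ and
\[\sg(R_3,R_2,R_1)\,\varepsilon(R_1)\varepsilon(R_2)\varepsilon(R_3)=\sg(R_1,R_2,R_3).\]
Indeed, each pair $j<i$ lying in two different parts contributes $-1$ to exactly one of the three $\varepsilon$'s and to exactly one of the two $\sg$'s. Collecting the exponents from \eqref{key}, \eqref{lap} and \eqref{quot}, the sign of the term is $\sg(R_1,R_2,R_3)(-1)^\tau$ with
\[\tau=(d+e_1+r_1s)+e_2(r_1+|A'|)+e_3(r_1+r_2+m'+|B'|).\]
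The last bracket equals $2m'$, and $e_1=d-r_1$. So, modulo $2$,
\begin{align*}
\tau&\equiv r_1(m+n)+(m-d-r_2)(r_1+r_2+d-m')\\
&\equiv (d+m')(m-d)+r_1(n-d+r_2)+r_2(\om-1).
\end{align*}
The terms of $\sigma$ that involve $r_3$ add up to $r_3(r_1+r_2+m'+n'-d-1)$. This is even: if $r_3>0$, then $m'+n'-d=r_1+r_2+r_3$, and it is congruent to $r_3(r_3-1)$. Therefore $\tau\equiv d(m-d)+m'(m-d)+\sigma$, as required.
\end{proof}

In particular, the exponent $\sigma$ of Definition~\ref{def} can be replaced by the shorter $r_1(n-d+r_2)+r_2(\om-1)$.

\section{Comparisons with previous results}\label{s4}

\subsection{The original proof}
The proof in \cite{DKSV} rests on Sylvester's identity \eqref{single}, the symmetric interpolation of Chen and Louck \cite{CL}, and the Exchange Lemma of \cite{KSV}. It first extends the Exchange Lemma, and then uses the extension twice to generalize a formula of Ap\'ery and Jouanolou. From there it treats $d\ge m'+n'$ and $d<m'+n'$ separately. In the second case it adjoins $r$ auxiliary variables, clears denominators and extracts the coefficient of a suitable monomial.

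We have kept from \cite{DKSV} the choice of the nodes $\oA\cup\oB$, and the observation that it forces $E_3\subset\oB$ and $E_2\subset\oA$. Our $r$ coefficient columns take the place of the auxiliary variables, and the additional multiples of $f$ in Lemma~\ref{sres} let the same determinant cover large $d$. The multivariate identity \cite[Prop.~2.1]{DKSV} is not needed, and we do not reprove it.

\subsection{The formulas of Sylvester and of Ap\'ery and Jouanolou}
Both come out of the same expansion. If $A$ is a set, take $\oA=A$ and $\oB=\emptyset$. Then $R_1=R_2=\emptyset$ and $S=1$, and Theorem~\ref{main} is \eqref{single}. If instead we expand $[P\,|\,\emptyset,E]_{m+n-d}$ for a generic set $E$ of $m+n-d$ nodes, we get
\[
\Sres_d(f,g)(x)=\sum_{\substack{E_1\sqcup E_2\sqcup E_3=E\\ |E_1|=d,\ |E_2|=m-d}}
\frac{\cR(E_3,A)\,\cR(E_2,B)\,\cR(x,E_1)}{\cR(E_3,E_2)\,\cR(E_3,E_1)\,\cR(E_2,E_1)}.
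\]
This is \cite[Prop.~91]{AJ}, in the form quoted in \cite[Sec.~2]{DKSV}.

\subsection{Other determinantal arguments}
The closest argument is that of \cite{DHKS}, for simple roots. There the matrix of Lemma~\ref{sres} is multiplied by the Vandermonde matrix of $A$ bordered with unit columns, and Sylvester's sums are obtained by Laplace expansion. That product corresponds to the case $\oA=A$, $\oB=\emptyset$ of \eqref{key}. In \cite[Thm.~2.5]{DKS} the Vandermonde matrix is replaced by a confluent one, and the authors point out that its minors need not be products of differences. Roy and Szpirglas \cite{RS} express subresultants through such minors, which gives a formula different from Theorem~\ref{main}. In \eqref{key}, the missing nodes are made up for by top coefficients instead of derivatives, and every minor is then given by Lemma~\ref{minor}(b). That lemma is a variant of the known description of minors of banded Toeplitz matrices by Schur polynomials; see for instance \cite{Ale}.

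\appendix
\section{Confluent Schur polynomials}

The following fact is classical. Other proofs can be found in \cite[Lem.~3.2]{DKSV} and \cite{GM}.

\begin{lemma}\label{poly}
Let $I\subset\{1,\dots,k\}$ and $\ell:=k-|I|$. There is a symmetric polynomial $Q$ in $\ell$ variables, with integer coefficients, such that
\[\det V_k^{(I)}(X)=Q(X)\,\det V_\ell(X)\]
for every multiset $X$ of length $\ell$ in any field.
\end{lemma}

\begin{proof}
Let $h:=\cR(y,X)$, and let $C$ be the $\ell\times\ell$ coefficient matrix of the remainders of the monomials $y^{k-i}$, $i\notin I$, on division by $h$. Since $h$ is monic, the entries of $C$ are fixed polynomials with integer coefficients in the coefficients of $h$. A multiple of $h$ vanishes at each $t\in X$ together with its derivatives of order less than the multiplicity of $t$. Hence $V_k^{(I)}(X)=C\,V_\ell(X)$, and we take $Q:=\det C$.
\end{proof}

\end{document}
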